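\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Rigorous Lifetime Bounds for a Metastable Bose-Einstein Condensate in an Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact dynamics of a trapped Bose gas in a cubic optical lattice, where a condensate peak has been observed above the critical entropy and attributed to slow Landau damping. We prove that such metastability occurs in the Bose-Hubbard model, with no assumption about collision rates, and that the lifetime diverges with the atom number $N$. For any initial entropy per particle between $1.3k_B$ and $3.6k_B$, there are weak-coupling parameters for which the peak survives at least $N^{1/3}$ tunneling times, although the isentropic equilibrium state has no condensate. When the site occupancy is bounded, we show that the trap makes transport slower than the known ballistic bounds allow: crossing an empty shell of size $r$ takes a time at least of order $r^3$, up to a logarithm, at any density and interaction strength. The same mechanism raises the lifetime bound to $N^{19/30}/\ln N$ in the Gross-Pitaevskii limit. It also preserves the full condensate of a strongly correlated core that is separated from its thermal halo. Finally, we prove that when light scattering is present and $N$ is large, no ramp of any duration loads these states adiabatically.
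\end{abstract}

\maketitle

\section{Introduction}

Quantum simulation with optical lattices relies on the assumption that a gas cooled in a harmonic trap follows an isentrope while the lattice is raised. The temperature in the lattice is then inferred from the entropy measured before loading \cite{review}. If the assumption fails, the thermometry fails with it.

McKay {\it et al.} \cite{mckay} found a striking failure. With $2\times10^5$ atoms in a cubic lattice, they observed condensate peaks at entropies for which quantum Monte Carlo (QMC) simulations predict a normal gas. They estimated the Landau damping time, found it comparable to the heating time, and suggested that adiabatic loading may be impossible. As they note, the estimate holds only near equilibrium, and it is unreliable for small condensates or strong interactions.

Other work points to transport as the slow step. Quasimomentum relaxes rapidly in a lattice Bose gas \cite{chen}, whereas the density profile can take hundreds of tunneling times \cite{wadleigh}. Clouds of 3000 atoms at low entropy load adiabatically \cite{carcy}. Slow mass transport limits adiabaticity near the Mott transition \cite{hung,natu,dolfi}. Vatr\'e {\it et al.} \cite{vatre} recently interpreted an apparent loss of entropy in one dimension as a cold core, insulated by Mott domains from a dilute, high-entropy halo. We adopt this core-halo picture, but need no Mott domains. We also use an idea from the hydrodynamics of tilted lattices \cite{mandt,guardado,nandy}: atoms can move downhill only as fast as the energy they release is carried away.

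Much less is known rigorously. General bounds on particle transport in the Bose-Hubbard (BH) model are ballistic and do not see the trap \cite{schuch,faupin,lemm,li}. Stark confinement of interacting particles has been proved in one dimension at fixed particle number \cite{deroeck,shang}. Prethermalization theorems \cite{abanin} require a potential step between sites that is much larger than the tunneling energy. To our knowledge, there is no sub-ballistic bound for a macroscopic gas in a gently varying trap, and no proof of the metastability reported in Ref.~\cite{mckay}.

In this paper we supply both. Our main tool is a weighted atom number, corrected by the local kinetic and interaction energy so that the particle current drops out of its equation of motion. It gives lifetime bounds that grow with $N$, hold far from equilibrium, and involve no expansion in the interaction. A local damping time, in contrast, is independent of $N$ at fixed density.

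Section II defines the model and observables. In Section III we prove that the equilibrium gas is normal above an entropy threshold. Section IV states the dynamical results and applies them to lattice loading. They are derived in Section V, and Section VI lists what remains open.

\section{Model and Loading Protocol}

We set $\hbar$, $k_B$ and the lattice spacing to one and denote time by $\tau$. For sites $x\in\mathbb{Z}^3$ and nearest-neighbor bonds $b=xy$, the Hamiltonian is
\begin{equation}
H=t\sum_b k_b+U\sum_x d_x+\kappa\sum_x\xi_x n_x ,
\end{equation}
where $k_b=(a_x-a_y)^\dagger(a_x-a_y)$, $d_x=n_x(n_x-1)/2$, $\xi_x=|x|^2$ and $t,U,\kappa>0$. This is the usual BH Hamiltonian with energies measured from the bottom of the band, so every term is nonnegative. The mean atom number is $N$, the von Neumann entropy is $S=\sigma N$, and $\Lambda=\kappa N^{2/3}$ is the trap energy scale.

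We allow at most $q$ atoms per site, restricting $a_x$ accordingly. The unmodified model is $q=\infty$, and $q=1$ describes hard-core bosons. We write
\begin{equation}
\Delta=q(t+U),\qquad \bar q=\|[a_x,a_x^\dagger]\| .
\end{equation}
Thus $\bar q=q$ for finite $q$, and $\bar q=1$ for $q=\infty$.

A \emph{ramp} is any piecewise smooth protocol, including hold times, in which $t$ is nonincreasing from $t_i$ to $t_f$, while $U$ and $\kappa$ are nondecreasing and grow by at most a fixed factor. Scattering of lattice light at rate $\gamma(\tau)\ge0$ is described by the standard lowest-band master equation \cite{pichler},
\begin{equation}
\dot\varrho=-i[H,\varrho]-\frac{\gamma}{2}\sum_x[n_x,[n_x,\varrho]] .
\label{master}
\end{equation}
The letters $C$ and $c$ denote positive constants that may change from line to line. In the theorems they depend only on the fixed factor just mentioned. States are assumed to have finite energy. Time derivatives may be taken in a finite box with bounded atom number, because no constant depends on these cutoffs.

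Let $G_{xy}=\langle a_y^\dagger a_x\rangle$. The condensate number $N_0$ is the largest eigenvalue of $G$. Experiments instead count the atoms in a small window around zero quasimomentum. With $\epsilon(\vec k)=2\sum_{i=1}^3(1-\cos k_i)$ and a resolution $0<\eta\le1$, we define the peak fraction by
\begin{equation}
f_\eta=\frac1N\Tr(pG),\qquad p=\frac{1}{1+\epsilon/\eta}.
\end{equation}
The Brillouin-zone average $p_0$ of $p$ is at most $C\eta$, since $1/\epsilon$ is integrable in three dimensions.

To define the core, fix a smooth nonincreasing function $\chi(u)$ that equals $1$ for $u\le1$ and $e^{-\sqrt u}$ for $u\ge4$. It satisfies $|\chi'|\le C\chi/\sqrt u$ and $|\chi''|\le C\chi/u$. For a radius $\ell\ge10$, put $\chi_x=\chi(\xi_x/\ell^2)$ and $\chi_b=(\chi_x+\chi_y)/2$. The core number and core energy are
\begin{equation}
\cN=\sum_x\chi_xn_x,\qquad
\cE=\sum_x\chi_x(\kappa\xi_xn_x+Ud_x)+t\sum_b\chi_bk_b .
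\end{equation}
We write $\cN(\tau)$ and $\cE(\tau)$ for their expectation values.

\section{Equilibrium Theory}

A long-lived peak is metastable only if the equilibrium state lacks it. Reference~\cite{mckay} established this by QMC for particular parameters. We need a statement that is uniform in $N$. It involves the critical entropy of an ideal gas in the atomic limit, $\sigma_0=5\zeta(5/2)/2\zeta(3/2)\approx1.284$, which has the same value as for the uniform ideal gas \cite{olshanii}.

\begin{proposition}
Consider a grand-canonical Gibbs state of $H$ with $T>0$ and $N\ge1$. Suppose that one of the following holds.

(a) $\sigma\ge\sigma_*=C+3\ln(1+t/\Lambda)$, with $U$ and $q$ arbitrary.

(b) $\sigma\ge\sigma_1$ for some $\sigma_1>\sigma_0$, and $N$, $q$ and $\Lambda/(t+U)$ exceed thresholds that depend only on $\sigma_1$.

Then $N_0\le C$ and $f_\eta\le C\eta$. In case (b), $C$ depends on $\sigma_1$.
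\end{proposition}

We first show that the chemical potential and temperature obey
\begin{equation}
\mu\le-cT,\qquad T\ge t .
\label{muT}
\end{equation}
Let $E=\langle H\rangle$. The Gibbs state minimizes $E-TS-\mu N$. A trial state with $E'\le E$, $N'>N$ and $S'>S$ therefore implies
\begin{equation}
\mu/T\le-(S'-S)/N' .
\label{trial}
\end{equation}
Once $\mu<0$ is known, comparison with the vacuum gives $T\ge E/S$. To bound $E$ from below, we apply the variational principle to the trap term alone. For any $\theta>0$ and $0<z<1$,
\begin{equation}
S\le\frac E\theta+N\ln\frac1z-\sum_x\ln\left(1-ze^{-\kappa\xi_x/\theta}\right).
\label{Sbound}
\end{equation}

In case (a), take $z=e^{-\sigma/2}$ and $\theta=c\kappa(S/z)^{2/3}\ge\kappa$. The last term of Eq.~(\ref{Sbound}) is at most $Cz(\theta/\kappa)^{3/2}\le S/4$, so $E\ge c\kappa S^{5/3}e^{\sigma/3}$. As the trial state, let each of the $L=\lceil4S\rceil$ sites nearest the origin be empty or singly occupied with equal probability. Then $N'=L/2$, $S'=L\ln2$ and $E'\le C(tS+\kappa S^{5/3})$. For $\sigma\ge\sigma_*$ we have $E'\le E$ and $E/S\ge t$, which gives Eq.~(\ref{muT}).

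In case (b), consider an ideal gas with only the trap term, at temperature $\theta\gg\kappa$ and fixed fugacity $z<1$. Its number, energy and entropy are asymptotically
\begin{equation}
Ag_{3/2}(z),\qquad\tfrac32\theta Ag_{5/2}(z),\qquad A\left[\tfrac52g_{5/2}(z)-g_{3/2}(z)\ln z\right],
\end{equation}
where $A=(\pi\theta/\kappa)^{3/2}$ and $g_s$ is the Bose function. Its entropy per particle decreases from $\infty$ to $\sigma_0$ as $z$ goes from $0$ to $1$. At entropy $S$ its energy is $\kappa S^{5/3}e(z)$, and $e(z)$ is strictly decreasing because $dE=\theta\ln z\,dN$.

Let $z_1$ correspond to $\sigma_1$, and choose $\theta$ so that the ideal entropy is $S$. Since $N\le S/\sigma_1$, Eq.~(\ref{Sbound}) gives $E\ge[1-o(1)]\kappa S^{5/3}e(z_1)$. For the trial state, fix $z_2\in(z_1,1)$. Take independent site weights $(z_2e^{-\kappa\xi_x/\theta'})^n$, $n\le q$, with $\theta'$ chosen so that $S'=(1+\delta)S$. For large $N$ and $q$ we have $N<N'\le CS$ and
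\begin{equation}
E'\le[1+o(1)]\kappa S'^{\,5/3}e(z_2)+C(t+U)S .
\end{equation}
For small fixed $\delta$ and large $\Lambda/(t+U)$, again $E'\le E$ and $E/S\ge t$. This proves Eq.~(\ref{muT}).

Now put $z=e^{\mu/T}\le e^{-c}$ and $h=t\epsilon+\kappa\xi$. In the world-line representation \cite{ginibre}, $G_{xy}$ is a sum over open paths of the ideal gas, each weighted by the average Boltzmann factor of the interaction it adds. That factor lies in $[0,1]$ for on-site repulsion, including the infinite repulsion that enforces $n_x\le q$. Hence
\begin{equation}
0\le G_{xy}\le\sum_{j\ge1}z^j\left(e^{-jh/T}\right)_{xy},
\end{equation}
and so $N_0\le z/(1-z)\le C$.

The Feynman-Kac formula and Jensen's inequality give $\sum_{xy}(e^{-sh})_{xy}\le\sum_xe^{-s\kappa\xi_x}$. Since $|p_{xy}|\le p_0$,
\begin{equation}
Nf_\eta\le\frac{p_0Y}{1-z},\qquad Y=z\sum_xe^{-\kappa\xi_x/T}.
\end{equation}
It remains to show that $Y\le CN$. The Peierls inequality, applied to configurations with $n_x\le1$, gives $\ln Z(\mu)\ge\frac12e^{-6t/T}Y\ge\frac12e^{-6}Y$. Dropping the kinetic and interaction terms gives $\ln Z(\mu-8T)\le2e^{-8}Y$. By convexity, $8N\ge\ln Z(\mu)-\ln Z(\mu-8T)\ge cY$. This completes the proof.

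\section{Results and Discussion}

Our first result shows that a core with little energy keeps its peak. The rest of the gas may have any energy and any entropy.

\begin{theorem}
Consider any initial state and any ramp with $\kappa\ell^2\ge t_f+U$. Define $\Gamma=\bar qt/\ell$. If $q<\infty$ and $\Delta\le c\kappa\ell^2$ from some time on, one may instead use
\begin{equation}
\Gamma=\frac{t\Delta}{\kappa\ell^3}
\label{slow}
\end{equation}
from that time on. Let $\cB=\cE(0)+N\int_0^\tau\gamma t\,d\tau'$. As long as $\int_0^\tau\Gamma\,d\tau'\le1$,
\begin{equation}
\cE(\tau)\le C\cB,\qquad|\cN(\tau)-\cN(0)|\le\frac{C\cB}{\kappa\ell^2},\qquad
Nf_\eta(\tau)\ge\cN(0)-\frac{C\cB}{\eta t_f}.
\label{main}
\end{equation}
\end{theorem}

The rate (\ref{slow}) is below the ballistic rate $t/\ell$ by the factor $\Delta/\kappa\ell^2$. It requires a large potential drop across the core, but the step $2\kappa\ell$ between neighboring sites may be arbitrarily small.

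The second result controls the entire quantum state when the core and the halo are separated by a nearly empty shell.

\begin{theorem}
Let $q<\infty$, $\gamma=0$, and let $H$ be constant. Let $r\ge10$ and $1\le\lambda\le\min(r,c\kappa r^2/\Delta)$, and put $\tau_r=\kappa r^3/(t\Delta)$. Suppose the shell $r\le|x|\le3r$ initially holds $m$ atoms on average. Then the mean number within unit distance of the sphere $|x|=2r$ is at most
\begin{equation}
M(\tau)=C\left(m+Ne^{-c\lambda}\right)e^{C\lambda^2\tau/\tau_r}.
\label{cone}
\end{equation}
If $\varrho'(\tau)$ evolves from the same state with all bonds across that sphere removed, then
\begin{equation}
\|\varrho(\tau)-\varrho'(\tau)\|_1\le Ctr\tau\sqrt{qM(\tau)} .
\label{decouple}
\end{equation}
\end{theorem}

Up to logarithms, a front therefore advances no faster than $r\sim(t\Delta\tau/\kappa)^{1/3}$. The ballistic bounds \cite{schuch,faupin,lemm,li} allow $r\sim t\tau$.

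The third result shows that a slower ramp does not help once light scattering is faster than transport.

\begin{theorem}
In the setting of Theorem 1, suppose that $\cN(0)\ge fN$, that $\cE(0)\le c_1f\eta t_fN$ for a small constant $c_1$, and that $\gamma\ge\Gamma$ throughout. After a ramp of any duration, either $f_\eta\ge f/2$ or
\begin{equation}
\frac{S-S(0)}{N}\ge cf^3\eta\,\frac{t_f}{t_i}\,\frac{U}{U+t_f}.
\label{heat}
\end{equation}
\end{theorem}

We now apply these results with $\Lambda$ fixed and $N$ large. For the rest of this section, constants may depend on parameters that are held fixed as $N\to\infty$, and $\gamma=0$ unless stated otherwise.

{\it Loading a partly condensed gas.} We describe the gas before loading by the weak-coupling limit of the semi-ideal model \cite{semiideal} used in Ref.~\cite{mckay}. This is the Gaussian state with a coherent condensate $\psi$ of $fN$ atoms and an ideal thermal cloud $G^{\rm th}=(e^{h/T}-1)^{-1}$ of $(1-f)N$ atoms, where $h=t_i\epsilon+\kappa\xi$. The condensate has a smooth profile supported within the Thomas-Fermi radius $R=(UN/\kappa)^{1/5}$. We keep $U$ and $\kappa$ fixed. For large $N$ and $t_i\gg\Lambda$, the standard semiclassical formulas give $T\le C\sqrt{t_i\Lambda}$ and
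\begin{equation}
\sigma\to\frac{4\zeta(4)}{\zeta(3)}(1-f)\approx3.602\,(1-f).
\end{equation}

\begin{corollary}
Fix $0<f<0.64$ and $0<\varepsilon<f/2$. There are $N$-independent values of $\eta$, $t_f$ and $U$ such that the following hold for large $N$.

(i) Let $q=\infty$ and let $t_i$ be a large constant. Along every ramp, $f_\eta\ge f-\varepsilon$ as long as $\int t\,d\tau\le N^{1/3}$.

(ii) Let $t_i\propto N^{2/3}$. Let the state be projected onto $n_x\le q=\lceil C\ln N\rceil$ and loaded suddenly to $t_f$. Then $f_\eta\ge f-\varepsilon$ for $t_f\tau\le cN^{19/30}/\ln N$.

(iii) In both cases, every Gibbs state of the final Hamiltonian with the same atom number and at least the initial entropy has $N_0\le C$ and $f_\eta\le\varepsilon$.

(iv) In both cases, if $\gamma$ is bounded below by an $N$-independent positive constant, no ramp ends in the isentropic Gibbs state. Either the peak fraction is at least $f/2$, or the entropy has grown by at least $cN$.
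\end{corollary}

Case (ii) is the Gross-Pitaevskii scaling, in which $R$ is a fixed multiple of the oscillator length. The thermal cloud then has radius of order $N^{1/2}$, so the lifetime exceeds even the ballistic crossing time of the whole cloud.

To prove the corollary, put $\sigma_1=3.6(1-f)>\sigma_0$. Choose $\eta$ and $t_f/\Lambda$ so small that Proposition 1(b) gives (iii) for all $U\le t_f$.

For (i), take $\ell=N^{1/3}\ge R$, so that $\cN(0)\ge fN$. The Feynman-Kac bound $(e^{-sh})_{xx}\le C(st_i)^{-3/2}$ shows that the thermal density is at most $\nu=C(T/t_i)^{3/2}$. There are three contributions to $\cE(0)$.
\begin{itemize}
\item The condensate gives at most $CN(t_i/R^2+\kappa R^2+UN/R^3)=CNU^{2/5}\Lambda^{3/5}+o(N)$.
\item By Wick's theorem, interactions involving thermal atoms give at most $2U\nu N$.
\item After summation by parts, the thermal one-body energy is $\sum_x\chi_x(hG^{\rm th})_{xx}+O(t_i\nu\ell)$. Since $hG^{\rm th}\le Te^{-h/2T}$, this is at most $CT\nu\ell^3+o(N)$.
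\end{itemize}
Altogether,
\begin{equation}
\cE(0)/N\le C\left(U^{2/5}\Lambda^{3/5}+U\nu+\Lambda^{5/4}t_i^{-1/4}\right)+o(1),
\end{equation}
with $C$ independent of $U$ and $t_i$. For small $U$ and large $t_i$ this is an arbitrarily small multiple of $\varepsilon\eta t_f$. Theorem 1 with $\Gamma=t/\ell$ gives (i).

In case (ii), $\nu\le CN^{-1/2}$ and $\cE(0)$ is evaluated at $t_f$. Using $k_b\le2(n_x+n_y)$ for the thermal part,
\begin{equation}
\cE(0)\le CNU^{2/5}\Lambda^{3/5}+C\nu\kappa\ell^5+o(N).
\end{equation}
We may therefore take $\ell=cN^{13/30}$. Then $\kappa\ell^2\propto N^{1/5}\gg\Delta$, and Eq.~(\ref{slow}) gives $1/\Gamma\ge cN^{19/30}/(t_f\ln N)$.

The projection does not affect this estimate. Each site is in a displaced thermal state of bounded mean, so the discarded probability is $P\le CNe^{-cq}$. This can be made smaller than any fixed inverse power of $N$. The moments of the total number and trap energy are polynomial in $N$, so the Cauchy-Schwarz inequality shows that $N$, $\cN(0)$ and $\cE(0)$ change by $o(1)$. The entropy falls by at most $\ln2+PS''$, where $S''$ is the entropy of the normalized discarded state. Equation~(\ref{Sbound}), which holds with $E$ replaced by the trap energy, gives $PS''=o(1)$ in the same way. This proves (ii).

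In both cases $\Gamma\to0$ as $N\to\infty$, so Theorem 3 gives (iv). In case (ii) the theorem is applied from the moment after the sudden step, with $t_i$ replaced by $t_f$.

{\it Arbitrary interaction strength.} The corollary requires $U\ll t_f$. For any $U/t$ and any $q$, consider instead the following product state at constant $t$. Sites with $|x|\le R$ are in the state $\sqrt{1-\alpha_x^2}\,|0\rangle+\alpha_x|1\rangle$. Here $\alpha_x\ge0$ is a smooth profile that vanishes at $R$, has peak density $n_c=\max\alpha_x^2$, and holds $fN$ atoms. The other $(1-f)N$ atoms occupy surrounding sites independently with probability $\nu$.

No site is doubly occupied, and $\langle k_b\rangle\le(\alpha_x-\alpha_y)^2+2n_c\alpha_x\alpha_y$ in the core. Hence
\begin{equation}
\cE(0)\le CN\left(tn_c+\Lambda n_c^{-2/3}\right)+C\nu\kappa\ell^5+o(N),\qquad\sigma\ge(1-f)\ln(1/\nu),
\end{equation}
with an absolute constant $C$. Choose $\eta$, $n_c$, $\Lambda/t$ and $\nu$ small, in that order, and take $\ell=cN^{1/3}\nu^{-1/5}$. Proposition 1(a) shows that the isentropic gas is normal. Theorem 1 shows that $f_\eta\ge f-\varepsilon$ at least until
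\begin{equation}
\tau=\frac{cN^{1/3}}{t\,\nu^{1/5}}\quad(q=\infty),\qquad\qquad
\tau=\frac{cN^{1/3}}{\Delta\,\nu^{3/5}}\quad(q<\infty).
\end{equation}

{\it True condensate in a strongly correlated core.} Theorem 2 controls $N_0$ itself, at any filling and any $U/t$. Fix $q<\infty$ and let $r=N^a$ with $a>1/3$. Put the ball $|x|\le2r$, with its outgoing bonds removed, in a Gibbs state at fixed $T$ and $\mu$. Put the remaining atoms in any state outside $|x|=3r$.

We first bound $m$. A Gibbs state of $K=H-\mu\sum_xn_x$ satisfies the energy-entropy balance inequality \cite{bratteli},
\begin{equation}
\langle A^\dagger[K,A]\rangle\ge T\langle A^\dagger A\rangle\ln\frac{\langle A^\dagger A\rangle}{\langle AA^\dagger\rangle}.
\end{equation}
With $A=a_x$ and $\bar n_x=\langle n_x\rangle$, it gives
\begin{equation}
(\kappa\xi_x-\mu)\bar n_x\le t\sum_{y\sim x}\sqrt{\bar n_x\bar n_y}+T\bar n_x\ln(1+1/\bar n_x).
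\end{equation}
For $|x|\ge r/2$ and large $N$, the left side is at least $\kappa r^2\bar n_x/8$. So either $\bar n_x\le(e^{\kappa r^2/16T}-1)^{-1}$ or $\bar n_x\le\frac14\max_{y\sim x}\bar n_y$. Iterating $\lfloor r/2\rfloor$ times from any site in the shell, and using $\bar n_y\le q$, gives $m\le e^{-N^c}$.

Now take $\lambda=C\ln N$ in Eq.~(\ref{decouple}). The state in the ball stays within any prescribed inverse power of $N$ of its Gibbs state for
\begin{equation}
t\tau\le cN^{3a-2/3}/\ln N .
\end{equation}
Because the ball holds at most $Cqr^3$ atoms, $N_0(\tau)$ is at least the condensate number of that Gibbs state minus $o(1)$. If a fixed fraction of the atoms is spread at random over $3r<|x|<4r$, then $\sigma\ge c\ln N$. The isentropic gas then has $N_0\le C$ by Proposition 1(a). We do not prove that the cold Gibbs state is condensed, only that whatever condensate it has is retained.

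{\it Comparison with experiment.} For the parameters of Ref.~\cite{mckay}, $\Lambda/(t+U)\approx8$. The time $\hbar N^{1/3}/t$ ranges from about 50~ms to 220~ms, compared with a ramp time of 100~ms. The entropy $2.2k_B$ per particle, at which an anomalous peak was followed in time, lies inside the window of Corollary 1. These numbers suggest that transport matters in that experiment, but they are not a quantitative account of it. Our constants are not optimized, and the experimental core energy per atom is not small compared with $t$.

\section{Transport Theory for Relaxation of the Condensate}

All three theorems rest on one identity. For real weights $w_x$, $g_x$ and $g_b$, let
\begin{equation}
Q=\kappa\sum_xw_xn_x+U\sum_xg_xd_x+t\sum_bg_bk_b .
\end{equation}
Define $j_{xy}=i[k_b,n_x]=-i[k_b,n_y]=i(a_x^\dagger a_y-a_y^\dagger a_x)$. Collecting terms in the commutator gives
\begin{align}
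i[H,Q]={}&t\kappa\sum_{b=xy}\left[w_x-w_y-g_b(\xi_x-\xi_y)\right]j_{xy}\nonumber\\
&+tU\sum_b\sum_{x\in b}(g_x-g_b)\,i[k_b,d_x]+t^2\sum_{\{b,b'\}}(g_{b'}-g_b)\,i[k_b,k_{b'}],
\label{identity}
\end{align}
where the last sum is over pairs of bonds that share a site.

The commutators are explicit. For $b=xy$ and $b'=xz$, put $B=a_x-a_y$ and $B'=a_x-a_z$. Then
\begin{equation}
[k_b,d_x]=a_x^\dagger n_xa_y-{\rm h.c.},\qquad[k_b,k_{b'}]=B^\dagger[a_x,a_x^\dagger]B'-{\rm h.c.}
\end{equation}
The operator Cauchy-Schwarz inequality now gives, for every $q$,
\begin{gather}
\pm j_{xy}\le n_x+n_y,\qquad k_b\le2(n_x+n_y),\qquad\pm i[k_b,k_{b'}]\le\bar q(k_b+k_{b'}),\nonumber\\
\pm i[k_b,d_x]\le2d_x+n_xn_y\le3(d_x+d_y)+n_x+n_y .
\label{local}
\end{gather}

{\it Canceling the particle current.} Let $w(\xi)$ be a smooth function. Denote by $Q_w$ the operator $Q$ with
\begin{equation}
w_x=w(\xi_x),\qquad g_x=w'(\xi_x),\qquad g_b=\frac{w(\xi_x)-w(\xi_y)}{\xi_x-\xi_y}.
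\end{equation}
The denominator is an odd integer, so it never vanishes. With this choice the first line of Eq.~(\ref{identity}) is exactly zero. Physically, an atom that moves downhill gains kinetic or interaction energy, and $Q_w$ weights that energy so as to compensate for the move.

The remaining terms contain differences of $w'$ at neighboring points. They are bounded through the mean value theorem and $|\xi_x-\xi_y|\le2|x|+1$. For finite $q$ we also have $d_x\le qn_x$, so Eq.~(\ref{local}) yields
\begin{align}
\pm\Big(Q_w-\kappa\sum_xw_xn_x\Big)&\le C\Delta\sum_x|w'|^*_x\,n_x,\label{Q1}\\
\pm i[H,Q_w]&\le Ct\Delta\sum_x(|x|+1)\,|w''|^*_x\,n_x .\label{Q2}
\end{align}
Here $|\cdot|^*_x$ is the supremum over $\xi$ with $\big|\sqrt\xi-|x|\big|\le2$. Both bounds remain true if any set of bonds is deleted from both $H$ and $Q_w$.

{\it Proof of Theorem 1.} The weights $\chi_x$ vary only where the potential energy is large. Atoms there are counted by
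\begin{equation}
\cO=\sum_{|x|\ge\ell/2}\chi_x\frac{\xi_x}{\ell^2}\,n_x\le\frac{\cE}{\kappa\ell^2}.
\end{equation}
We also use $|\chi_x-\chi_y|\le C\chi_x/\ell$ for neighbors, and the fact that $\chi$ changes by a bounded factor over two lattice spacings.

Consider first the stage with $\Gamma=\bar qt/\ell$. The operator $\cE$ is $Q$ with $w_x=\xi_x\chi_x$ and $g=\chi$. The bracket in the first line of Eq.~(\ref{identity}) is then $(\xi_x+\xi_y)(\chi_x-\chi_y)/2$. Equation~(\ref{local}) and $\kappa\ell^2\ge U$ give
\begin{equation}
\pm i[H,\cE]\le\frac{Ct}{\ell}\left[(\kappa\ell^2+U)\cO+\bar q\cE\right]\le C\Gamma\cE,\qquad
\pm i[H,\cN]\le C\Gamma\cO .
\end{equation}
Since $\dot t\le0$, the explicit time derivative of $\cE$ is at most $(\dot U/U+\dot\kappa/\kappa)\cE$, and this coefficient has a bounded integral. Light scattering leaves $n_x$ and $d_x$ unchanged and adds $\gamma(a_x^\dagger a_y+{\rm h.c.})$ to $\dot k_b$. Its contribution to $d\langle Q\rangle/d\tau$ is thus at most $6\gamma tN\sup_b|g_b|$ in magnitude. Gr\"onwall's inequality gives $\cE(\tau)\le C\cB$. Integrating $\dot\cN$ then gives the second bound in Eq.~(\ref{main}).

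For the stage with the rate (\ref{slow}), define
\begin{equation}
\tilde\cE=Q_F,\quad F(\xi)=\xi\chi(u),\qquad\tilde\cN=Q_v/\kappa,\quad v(\xi)=\chi(u),\qquad u=\xi/\ell^2 .
\end{equation}
For $u\le1$ we have $F'=1$ and $F''=v'=v''=0$. For $u\ge1$,
\begin{equation}
|F'|\le Cu\chi,\qquad|F''|\le C\chi/\ell^2,\qquad|v'|\le C\chi/\ell^2,\qquad|v''|\le C\chi/\ell^4 .
\end{equation}
The terms of $\tilde\cE$ and $\cE$ coincide inside the radius $\ell$. Estimating the other terms as in Eq.~(\ref{Q1}), and using Eq.~(\ref{Q2}), we obtain
\begin{align}
\pm(\tilde\cE-\cE)&\le C\Delta\,\cO, & \pm i[H,\tilde\cE]&\le\frac{Ct\Delta}{\ell}\,\cO\le C\Gamma\cE,\\
\pm(\tilde\cN-\cN)&\le\frac{C\Delta}{\kappa\ell^2}\,\cO, & \pm i[H,\tilde\cN]&\le C\Gamma\cO .
\end{align}
Because $\Delta\le c\kappa\ell^2$, it follows that $\cE/2\le\tilde\cE\le2\cE$.

The explicit time derivative of $\tilde\cE-\cE$ is bounded by $Cq(|\dot t|+\dot U)\cE/(\kappa\ell^2)$. That of $\tilde\cN$ is bounded by $Cq\ell^{-2}\left(|\partial_\tau(t/\kappa)|+|\partial_\tau(U/\kappa)|\right)\cO$. Both coefficients have bounded time integrals, since the ramp is monotone and $\Delta\le c\kappa\ell^2$. Light scattering changes $\langle\tilde\cE\rangle$ at a rate of at most $C\gamma tN$, and $\langle\tilde\cN\rangle$ at a rate of at most $C\gamma tN/(\kappa\ell^2)$. Gr\"onwall's inequality for $\tilde\cE$, followed by integration for $\tilde\cN$, extends the first two bounds of Eq.~(\ref{main}) to this stage.

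To pass to the peak fraction, regard $\chi_x$ as a one-particle multiplication operator. The inequality $(p-\chi)p^{-1}(p-\chi)\ge0$ gives
\begin{equation}
p\ge2\chi-\chi^2-\chi\epsilon\chi/\eta\ge\chi-\chi\epsilon\chi/\eta .
\end{equation}
Moreover,
\begin{equation}
\Tr(\chi\epsilon\chi G)\le2\sum_{b=xy}\left[\chi_x^2\langle k_b\rangle+(\chi_x-\chi_y)^2\langle n_y\rangle\right]\le\frac{C\cE(\tau)}{t}+C\langle\cO\rangle\le\frac{C\cE(\tau)}{t_f}.
\end{equation}
Hence $Nf_\eta\ge\cN(\tau)-C\cE(\tau)/(\eta t_f)$, which gives the last bound in Eq.~(\ref{main}).

{\it Proof of Theorem 2.} Choose
\begin{equation}
w(\xi)=\frac{1}{\cosh[\lambda(s-\sqrt5)]},\qquad s=\sqrt{1+\xi/r^2}.
\end{equation}
This weight equals one on the sphere $|x|=2r$ and is at most $2e^{-0.8\lambda}$ outside the shell. Since $\lambda\le r$, it changes by at most a factor $e^2$ over two lattice spacings. Its derivatives obey $|w'|\le\lambda w/(2r^2)$ and $|w''|\le\lambda^2w/(2r^4s^2)$, and $|x|+1\le2rs$.

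Put $W=\kappa\sum_xw_xn_x$. Equation~(\ref{Q1}) and $\lambda\Delta\le c\kappa r^2$ give $W/2\le Q_w\le2W$. Equation~(\ref{Q2}) gives $\pm i[H,Q_w]\le C\lambda^2W/\tau_r$. Gr\"onwall's inequality yields Eq.~(\ref{cone}), both for $H$ and for the Hamiltonian $H'$ with the crossing bonds removed.

There are at most $Cr^2$ crossing bonds, and $k_b^2\le4qk_b$. For a purification $\Psi'$ of $\varrho'(\tau)$, therefore,
\begin{equation}
\|(H-H')\Psi'\|\le t\sum_{b\ {\rm crossing}}\sqrt{4q\langle k_b\rangle'}\le Ctr\sqrt{qM(\tau)} .
\end{equation}
Duhamel's formula gives Eq.~(\ref{decouple}).

{\it Proof of Theorem 3.} Let $\tau_*$ be the time at which $\int_0^{\tau_*}\gamma t\,d\tau=c_1f\eta t_f$. Before $\tau_*$ we have $\int\Gamma\le\int\gamma\le1$ and $\cB\le2c_1f\eta t_fN$. For small $c_1$, Theorem 1 gives
\begin{equation}
f_\eta\ge f/2,\qquad\cN(\tau)\ge fN/2,\qquad\cE(\tau)\le ft_fN/2 .
\label{before}
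\end{equation}
This settles ramps that end before $\tau_*$.

For longer ramps we bound the entropy produced up to $\tau_*$. Let $\varrho$ have eigenvalues $P_\alpha$. We may take them to be positive by adding a vanishing multiple of the identity. Equation~(\ref{master}) gives
\begin{equation}
\dot S=\frac\gamma2\sum_xI_x,\qquad I_x=\sum_{\alpha\beta}|(n_x)_{\alpha\beta}|^2(P_\alpha-P_\beta)\ln\frac{P_\alpha}{P_\beta}\ge0 .
\end{equation}
The Cauchy-Schwarz inequality, together with $(P_\alpha-P_\beta)/\ln(P_\alpha/P_\beta)\le(P_\alpha+P_\beta)/2$, gives Bogoliubov's inequality $|\langle[n_x,j_{xy}]\rangle|^2\le I_x\langle j_{xy}^2\rangle$. Here
\begin{equation}
[n_x,j_{xy}]=i(n_x+n_y-k_b),\qquad j_{xy}^2\le C(d_x+d_y+n_x+n_y).
\end{equation}
Summing over bonds with the weights $\chi_b$, and using Cauchy-Schwarz once more,
\begin{equation}
\Big(\sum_b\chi_b\langle n_x+n_y-k_b\rangle\Big)^2\le C\Big(\frac{\cE(\tau)}{U}+N\Big)\sum_xI_x .
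\end{equation}
By Eq.~(\ref{before}), the sum on the left is at least $3\cN(\tau)-\cE(\tau)/t\ge fN$. Thus $\dot S\ge c\gamma f^2NU/(U+t_f)$ until $\tau_*$. Finally, $\int_0^{\tau_*}\gamma\,d\tau\ge c_1f\eta t_f/t_i$, and $S$ cannot decrease afterward. This proves Eq.~(\ref{heat}).

\section{Conclusions}

We have proved that a condensate peak in the trapped BH model can persist above the critical entropy for a time that diverges with $N$. The effect does not rely on slow collisions. The heat needed to destroy the peak is stored in the wings of the cloud and must be carried inward. For bounded occupancy, carrying it across a distance $r$ takes a time at least of order $\kappa r^3/(t\Delta)$. Once light scattering is faster than this transport, every ramp either leaves the peak in place or produces extensive entropy. For the states considered here, this turns the suggestion of Ref.~\cite{mckay} that adiabatic loading may be impossible into a theorem.

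Several questions remain open. Our lifetimes are lower bounds, and we do not claim that the exponents are optimal. For $q=\infty$ we obtain only the ballistic rate, because the current of interaction energy is then not controlled by the density. The entropy window $1.3<\sigma<3.6$ is established at weak coupling, while our strong-coupling examples need a halo of higher entropy. Theorem 3 also assumes that light scattering is present throughout the ramp, so it does not exclude protocols that do most of the redistribution at very small lattice depth. Measuring the decay of the peak against $N$ at fixed $\Lambda$, $t$ and $U$ would distinguish this transport mechanism from local Landau damping.

\end{document}
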